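\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{identity}{Identity}
\newcommand{\pp}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\zb}{\bar z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\title{The conformal symmetry of the discrete series scalars\\ beyond constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A free scalar with $m^2=-k(k+1)R/2$ in $\mathrm{dS}_2$ has a hidden global conformal symmetry, under which two chiral currents of spin $k+1$ are primary. We show that this symmetry requires neither constant curvature nor any isometry, and we find all backgrounds that carry it. For any analytic two-dimensional metric and mass, an operator linear in the field can be primary only if it is a chiral current. The lowest currents are primary precisely on an explicit family of backgrounds labelled by a matrix in $\mathrm{SO}(k+1,k)$. For each $k\geq2$ this family has $k(2k+1)-6$ moduli, and its generic member has no Killing vector. The scalar is still described by a conformal Killing tensor, and a traceless stress tensor still generates the symmetry. On a spatial circle, with arbitrary holonomy and twisted boundary conditions, we determine when this description is exact and which symmetries survive. On the sphere, the backgrounds are least-area minimal spheres in $S^{2k}$, and the current correlators equal those of the round sphere.
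\end{abstract}

\section{Introduction}

In two-dimensional de Sitter space, the Klein--Gordon field with mass
\begin{equation}\label{eq:mk}
m^2=-\frac{k(k+1)}{2}R,\qquad k\in\mathbb Z_{\geq0},
\end{equation}
is invariant under shifts by $2k+1$ special solutions \cite{BHJR}. The shift-invariant local operators are generated by the currents $F=\nabla_z^{k+1}\phi$ and $\bar F=\nabla_{\zb}^{k+1}\phi$, which are holomorphic and anti-holomorphic on shell. Farnsworth, Hinterbichler and Saha \cite{FHS} found that on the round sphere, at separated points,
\begin{equation}\label{eq:FF}
\langle F(z)F(z')\rangle=\frac{(-1)^{k+1}(2k+1)!}{4\pi\,(z-z')^{2k+2}},\qquad
\langle F(z)\bar F(\zb')\rangle=0,
\end{equation}
and similarly for $\langle\bar F\bar F\rangle$. These are the correlators of global conformal primaries, although the field is massive.

The mechanism has since been clarified. The solutions split into chiral halves \cite{CLP}. Lindwasser \cite{Lind} treated these halves as the components of a conformal Killing tensor, and so obtained the on-shell action of the conformal group on $\phi$ and a traceless stress tensor that generates it. Chen, Hinterbichler, Saha and Yan \cite{CHSY} realized the symmetry off shell, using higher-order chiral scalars. There is a fermionic counterpart of the chiral splitting in $\mathrm{AdS}_2$ \cite{CL}.

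These results concern constant curvature, where three of the six conformal generators are isometries. How far the symmetry extends was left open in \cite{Lind}, which singles out twisted boundary conditions and locally de Sitter spacetimes as the next cases.

Here we answer the question for arbitrary metrics. Write the metric as $\dd s^2=\Omega^2\dd z\,\dd\zb$, and let $M$ be a matrix of size $2k+1$ with
\begin{equation}\label{eq:M}
M^TJM=J,\qquad \det M=1,\qquad J_{ab}=(-1)^{k+a}\delta_{a+b,2k},\quad 0\leq a,b\leq 2k .
\end{equation}
The form $J$ has signature $(k+1,k)$. Define
\begin{equation}\label{eq:tau}
e_a(z)=\frac{z^a}{\sqrt{a!\,(2k-a)!}},\qquad
\tau=\sum_{a,b}M_{ab}\,e_a(z)e_b(\zb),\qquad
\tau_j=\det\big(\pp^a\pb^b\tau\big)_{0\leq a,b<j},
\end{equation}
with $\tau_0=1$. Our main result is that, for $k\geq1$, the scalar has the hidden conformal symmetry with currents of spin $k+1$ if and only if, in suitable coordinates,
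\begin{equation}\label{eq:UM}
-\tfrac14m^2\Omega^2=U_M\equiv\frac{\tau_{k-1}}{\tau_k}.
\end{equation}
The choice $M=1$ is $\mathrm{dS}_2$ with the mass \eqref{eq:mk}. For $k\geq2$ and generic $M$, the metric with constant mass has no Killing vector, yet all six conformal generators are present.

The tools from differential equations that we use are classical. Self-adjoint wave equations whose Laplace sequence terminates were solved by Moutard and Darboux \cite{Moutard,Darboux}, the latter in terms of ordinary differential operators of odd order; see \cite{KN} for their role in wave propagation. Determinants such as \eqref{eq:tau} solve the $B_k$ Toda system \cite{LS,Nie}, and the factorization \eqref{eq:L} below is a Miura transformation \cite{DS}. The minimal spheres that appear are those of Calabi and Barbosa \cite{Calabi,Barbosa}. We rederive the formulas we need, without claiming them as new. The new results are the conformal invariance of the field theory on these backgrounds, the proof that there are no others, and the global statements of Section~\ref{sec:global}.

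Section~\ref{sec:CKT} constructs the currents and the conformal Killing tensor on a general background. Section~\ref{sec:conf} classifies the primaries and the conformal backgrounds. Section~\ref{sec:global} treats the charges on the cylinder and the correlators on the sphere, and Section~\ref{sec:end} concludes. The longer proofs are in Appendices~\ref{app:id}--\ref{app:det}.

\subsection*{Conventions}
In Lorentzian signature $z=\vartheta-t$ and $\zb=\vartheta+t$ are real null coordinates. In Euclidean signature they are complex conjugates. We write $\pp=\pp_z$ and $\pb=\pp_{\zb}$, and call $f$ holomorphic if $\pb f=0$. A bar on a symbol exchanges the roles of $z$ and $\zb$, and $\dagger$ is the formal transpose, $\pp^\dagger=-\pp$. The mass may depend on position. Local statements refer to a small coordinate rectangle or disc around a generic point of a real-analytic background. Section~\ref{sec:global} needs only smoothness.

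\section{Chiral currents on a general background}\label{sec:CKT}

The Klein--Gordon equation is
\begin{equation}\label{eq:E}
E\phi=0,\qquad E=\pp\pb+U,\qquad U=-\tfrac14m^2\Omega^2 .
\end{equation}
It depends only on the form $U\dd z\,\dd\zb$, which we call the background. Any nonvanishing $U$ can be realized with a constant mass of the appropriate sign.

The Laplace invariants of \eqref{eq:E} are defined by
\begin{equation}\label{eq:Laplace}
u_{-1}=u_0=U,\qquad u_{j+1}=2u_j-u_{j-1}+\pp\pb\log u_j .
\end{equation}
They have the form $u_j=-\frac14\Omega^2\kappa_j$, where the $\kappa_j$ are scalars obeying
\begin{equation}\label{eq:kappa}
\kappa_{-1}=\kappa_0=m^2,\qquad \kappa_{j+1}=2\kappa_j-\kappa_{j-1}+R-\Delta\log|\kappa_j| .
\end{equation}
We say that the background has \emph{level} $k$ if $u_0,\dots,u_{k-1}$ are nonzero and $u_k\equiv0$. For constant mass and curvature $\kappa_j=m^2+j(j+1)R/2$, so level $k$ is the condition \eqref{eq:mk}.

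Set $\rho_0=1$, $\rho_j=u_0\cdots u_{j-1}$ and $a_j=\pp\log\rho_j$. For any field $\phi$ define
\begin{equation}
\phi_0=\phi,\qquad \phi_{j+1}=(\pp-a_j)\phi_j ,
\end{equation}
and define $\bar\phi_j$ in the same way with $\pb$. At level $k$ we introduce
\begin{equation}
\cA=(\pp-a_k)\cdots(\pp-a_1),\qquad
\cD=(-1)^k\cA^\dagger=(\pp+a_1)\cdots(\pp+a_k),
\end{equation}
together with
\begin{equation}\label{eq:L}
F=\phi_{k+1}=\cA\,\pp\phi,\qquad L=\cA\,\pp\,\cD .
\end{equation}
The operator $L$ is monic of order $2k+1$, and $L^\dagger=-L$.

These objects are covariant under $z\to\gamma(z)$, $\zb\to\bar\gamma(\zb)$. Indeed, $\rho_j$ has weights $(j,j)$ and $\pp\mp a_j=\rho_j^{\pm1}\pp\rho_j^{\mp1}$. Hence $F$ has weights $(k+1,0)$, while $\cD$ and $L$ map weights $(-k,0)$ to $(0,0)$ and $(k+1,0)$ respectively. At constant curvature $F=\nabla_z^{k+1}\phi$, and $\cD$ is the operator $\cD_k$ of \cite{CLP,Lind}.

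The following three identities hold on every background of level $k$. They are proved in Appendix~\ref{app:id}.

\begin{identity}\label{id:1}
As differential operators, $\pb\cA\pp=\cA E$ and $E\cD=\pp\cD\pb$. In particular $\pb F=0$ on shell, and the coefficients of $L$ are holomorphic.
\end{identity}

\begin{identity}\label{id:2}
For holomorphic $W$, the field $\chi=\cD W$ is a solution with currents $F=LW$ and $\bar F=0$. Every solution $\chi$ with $\bar F=0$ has this form, with the unique choice $W=(-1)^k\bar\chi_k/\rho_k$.
\end{identity}

\begin{identity}\label{id:3}
For $\chi=\cD W$ as above, and any solution $\phi$ with current $F$,
\begin{equation}\label{eq:id3}
\chi\,\pp\phi\,\dd z+\phi\,\pb\chi\,\dd\zb=(-1)^kWF\,\dd z-\dd\sum_{j=1}^k\frac{\bar\chi_j\phi_j}{\rho_j}.
\end{equation}
\end{identity}

Given a solution $\phi$, solve $\bar L\bar W=\bar F$ and apply Identity~\ref{id:2} to $\phi-\bar\cD\bar W$. This shows that locally
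\begin{equation}\label{eq:split}
\phi=\cD W(z)+\bar\cD\bar W(\zb).
\end{equation}
The functions $W$ and $\bar W$ have weights $(-k,0)$ and $(0,-k)$, so they are the components of a rank $k$ conformal Killing tensor.

The \emph{shift modes} are the solutions with $F=\bar F=0$. They form the space
\begin{equation}
\cS=\cD\ker L=\bar\cD\ker\bar L,\qquad \dim\cS=2k+1 .
\end{equation}
At any point, the $2k+1$ values $X,X_j,\bar X_j$ with $1\leq j\leq k$ are linear coordinates for $X\in\cS$. This is because, for $X=\cD w$, they are triangular in $w,\pp w,\dots,\pp^{2k}w$. The shift-invariant linear operators are therefore exactly the combinations of derivatives of $F$ and $\bar F$.

In Lorentzian signature the symplectic form is $\omega(\chi,\phi)=\int\dd\vartheta\,(\chi\dot\phi-\dot\chi\phi)$. It is the integral of $\dd(\chi\phi)-2(\chi\pp\phi\,\dd z+\phi\pb\chi\,\dd\zb)$ over a slice. When there are no boundary terms, Identity~\ref{id:3} and its barred version give
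\begin{equation}\label{eq:omega}
\omega(\cD W+\bar\cD\bar W,\phi)=2(-1)^{k+1}\Big(\int WF\,\dd z-\int\bar W\bar F\,\dd\zb\Big).
\end{equation}
The canonical commutation relations say that $[\omega(\chi,\phi),\phi(x)]=-\ii\chi(x)$. Taking $W$ and $\bar W$ to be test functions and using Identity~\ref{id:2}, we obtain
\begin{equation}\label{eq:comm}
\begin{gathered}
{}[F(z),F(z')]=\tfrac{\ii}{2}(-1)^{k+1}L\,\delta(z-z'),\qquad [F,\bar F]=0,\\
[\bar F(\zb),\bar F(\zb')]=\tfrac{\ii}{2}(-1)^{k}\bar L\,\delta(\zb-\zb').
\end{gathered}
\end{equation}
The current algebra thus depends on the geometry only through $L$ and $\bar L$.

\section{Conformal invariance}\label{sec:conf}

\subsection{Which operators can be primary}

We now drop the assumption that the level is finite. Let $\cO=P\phi$, where $P$ is a differential operator with analytic coefficients, and suppose that $\cO$ does not vanish on shell. Write $\cL^h_\xi=\xi\pp+h(\pp\xi)$. We call $\cO$ \emph{primary}, with weights $(h,\bar h)\neq(0,0)$ in the null coordinates $(z,\zb)$, if
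\begin{equation}\label{eq:Ward}
[\cL^h_\xi\cO(x),\cO(x')]+[\cO(x),\cL^h_\xi\cO(x')]=0\qquad\text{for }\xi=1,z,z^2,
\end{equation}
and the barred identities hold with $\bar h$. The commutator does not depend on the state. So \eqref{eq:Ward} is necessary for $\cO$ to have a conformally covariant two-point function in any state.

\begin{theorem}\label{thm:prim}
If the Klein--Gordon field has a primary operator $\cO$, then the background has a finite level $k$. Up to exchanging $z$ and $\zb$, the weights are $(n,0)$ with an integer $n\geq k+1$, and $\cO=BF$. Here $B$ is a differential operator in $z$, with holomorphic coefficients, such that
\begin{equation}\label{eq:BLB}
BLB^\dagger=c\,\pp^{2n-1}
\end{equation}
for a constant $c\neq0$. Conversely, every such $BF$ is primary.
\end{theorem}

The proof is in Appendix~\ref{app:Ward}. By this theorem, primaries and their descendants can at most exhaust the shift-invariant linear operators. They do so when $F$ and $\bar F$ are themselves primary, which is the sense in which \cite{FHS,Lind} call the $\mathrm{dS}_2$ theory conformal. We call such a background \emph{conformal}. Equivalently, in suitable coordinates,
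\begin{equation}\label{eq:Bol}
L=\pp^{2k+1},\qquad \bar L=\pb^{2k+1}.
\end{equation}
Solutions of \eqref{eq:BLB} with $B$ of positive order describe smaller conformal sectors. An example is $\pp^n\phi$ in the massless theory; compare \cite{CHSY}.

\subsection{The conformal backgrounds}

Level zero is the massless field, so from now on $k\geq1$.

\begin{theorem}\label{thm:main}
A Lorentzian background has level $k$ and satisfies \eqref{eq:Bol} if and only if $U=U_M$ for a real matrix $M$ obeying \eqref{eq:M}. The matrix is unique, and
\begin{equation}\label{eq:uj}
u_j=\pp\pb\log\tau_{k-j}\quad(0\leq j\leq k),\qquad \rho_k=1/\tau .
\end{equation}
The same holds in Euclidean signature, with $M$ complex and Hermitian.
\end{theorem}

The proof is in Appendix~\ref{app:det}. The matrix $M$ records how the polynomials in $\ker L$ are matched with those in $\ker\bar L$ through the shift modes. For $M=1$ we have $\tau=(1+z\zb)^{2k}/(2k)!$ and $U=k(k+1)/(1+z\zb)^2$, which is $\mathrm{dS}_2$. Sending $\zb\to1/\zb$ gives $\mathrm{AdS}_2$. The family therefore contains theories with either sign of $m^2$.

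On each of these backgrounds the conformal algebra acts on the solution \eqref{eq:split} by
\begin{equation}\label{eq:delta}
\delta\phi=\cD\big(\cL^{-k}_\xi W\big)+\bar\cD\big(\bar\cL^{-k}_{\bar\xi}\bar W\big),
\end{equation}
where $\xi(z)$ and $\bar\xi(\zb)$ are independent quadratic polynomials. For such $\xi$, Bol's lemma \cite{Bol} states that
\begin{equation}\label{eq:inter}
L\,\cL^{-k}_\xi=\cL^{k+1}_\xi L .
\end{equation}
Hence $\cL^{-k}_\xi$ preserves $\ker L$, and \eqref{eq:delta} is well defined modulo shifts. It maps solutions to solutions, represents $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and gives $\delta F=\cL^{k+1}_\xi F$. For $M=1$ it is the transformation of \cite{Lind}, up to an overall sign.

\subsection{Moduli and isometries}

We must check that the backgrounds $U_M$ are not de Sitter space in other coordinates. For a M\"obius map $\gamma$, define $\Pi(\gamma)$ by $(\pp\gamma)^{-k}e(\gamma(z))=\Pi(\gamma)e(z)$. This is the irreducible representation of dimension $2k+1$. It preserves $J$, because
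\begin{equation}\label{eq:ee}
e(z)^TJe(z')=\frac{(-1)^k}{(2k)!}(z-z')^{2k}.
\end{equation}

\begin{proposition}\label{prop:moduli}
Up to exchanging $z$ and $\zb$, two backgrounds $U_M$ and $U_{M'}$ are locally equivalent only if $M'=\Pi(\gamma)^TM\,\Pi(\bar\gamma)$ for M\"obius maps $\gamma,\bar\gamma$. Take the mass to be constant. For $k=1$ the curvature is then constant. For $k\geq2$ the metric has no Killing vector, even locally, unless $M$ lies in a proper algebraic subset, and the inequivalent metrics depend on $k(2k+1)-6$ real parameters.
\end{proposition}

\begin{proof}
An equivalence $z\to\gamma(z)$, $\zb\to\bar\gamma(\zb)$ preserves $L$, and hence its kernel. So $p_a=(\pp\gamma)^{-k}\gamma^a$ is a polynomial of degree at most $2k$ for each $0\leq a\leq2k$. Then $\gamma=p_1/p_0$ is rational, and $\gamma^{2k}=p_{2k}/p_0$ has degree at most $2k$. Thus $\gamma$ is a M\"obius map, and so is $\bar\gamma$. Since $\tau=1/\rho_k$ has weights $(-k,-k)$, the matrix transforms as stated.

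For $k=1$, the level condition is $\kappa_1=m^2+R=0$.

Let $k\geq2$, and let $\mathfrak s$ be the image of $\mathfrak{sl}_2(\mathbb C)$ under $\Pi$. A Killing vector gives a nonzero pair $x,y\in\mathfrak s$ with $MyM^{-1}=-x^T$. This requires $\operatorname{tr}x^2=\operatorname{tr}y^2$, so up to a common scale such pairs form a set of dimension four. A nonzero $y\in\mathfrak s$ has either distinct eigenvalues or a single Jordan block. Its centralizer in $\mathrm{SO}(2k+1,\mathbb C)$ therefore has dimension $k$. The matrices that admit some pair thus lie in an algebraic set of dimension at most $k+4$, which is less than $k(2k+1)$.

The real matrices obeying \eqref{eq:M} form a manifold of real dimension $k(2k+1)$, and so do the Hermitian ones. Their tangent spaces span the complex tangent space of the group, so they meet this algebraic set in a nowhere dense subset. Outside it, the orbits of the M\"obius maps have real dimension six.
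\end{proof}

There are $4$ moduli at $k=2$ and $15$ at $k=3$. For a simple example, which keeps one rotation, take $k=2$ and $M=\operatorname{diag}(a,a^{-1},1,a,a^{-1})$. With $r=z\zb$,
\begin{equation}
P=a+\frac{4r}{a}+6r^2+4ar^3+\frac{r^4}{a},\qquad
\sigma=1+3ar+\frac{3r^2}{a}+r^3,
\end{equation}
one finds $\tau_1=P/24$ and $\tau_2=\sigma^2/144$. Using $u_1/u_0=1+R/m^2$,
\begin{equation}
U=\frac{6P}{\sigma^2},\qquad R=-m^2\Big(1-\frac{2\sigma^4}{3P^3}\Big).
\end{equation}
For $a>0$ this is a smooth sphere. The ratio $\sigma^4/P^3$ equals $a^{-3}$ at one pole and $a^3$ at the other, so the sphere is round only for $a=1$. Continuing to $a=e^{\ii\beta}$, $z=e^{\ii(t-\vartheta)}$, $\zb=e^{\ii(t+\vartheta)}$ gives the closed cosmology
\begin{equation}
\dd s^2=\frac{12}{|m^2|}\,\frac{3+4\cos(2t+\beta)+\cos(4t-\beta)}{\big(\cos3t+3\cos(t-\beta)\big)^2}\,(-\dd t^2+\dd\vartheta^2),\qquad m^2<0,
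\end{equation}
which is $\mathrm{dS}_2$ at $\beta=0$.

\section{Conformal generators and correlators}\label{sec:global}

\subsection{The cylinder}

Consider a neighbourhood of a spacelike Cauchy circle $t=0$, $\vartheta\sim\vartheta+2\pi$. Assume that the background is locally conformal of level $k$, with $u_0,\dots,u_{k-1}$ nowhere zero. This includes every locally de Sitter spacetime with a Cauchy circle and the mass \eqref{eq:mk}. The coordinates in which \eqref{eq:Bol} holds need not be the angular ones.

On the universal cover, $\vartheta\to\vartheta+2\pi$ acts on $\cS$ by a monodromy matrix $\mu$. We impose $\phi(\vartheta+2\pi)=\lambda\phi(\vartheta)$ with $|\lambda|=1$, and the same condition on $W$ and $\bar W$. Twisted fields on $\mathrm{dS}_2$ were studied in \cite{HSS}.

\begin{theorem}\label{thm:cyl}
\begin{enumerate}
\item The map \eqref{eq:split} from twisted conformal Killing tensors to twisted solutions has kernel isomorphic to $\ker(\mu-\lambda)$. Its image consists of the solutions with vanishing shift charges, that is, $\omega(X,\phi)=0$ for all $X\in\ker(\mu-\lambda^{-1})$. The map is a bijection if and only if $\lambda$ is not an eigenvalue of $\mu$.
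\item The transformations \eqref{eq:delta} with periodic $\xi,\bar\xi$ act symplectically on this image, modulo shifts, exactly when \eqref{eq:inter} and its barred version hold. They form the algebra $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{sl}(2,\mathbb R)$ if $\mu=1$, and $\mathbb R\oplus\mathbb R$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\cD W=-\bar\cD\bar W$, then this field is a shift mode with twist $\lambda$. It determines $W$ and $\bar W$ by Identity~\ref{id:2}, which gives the kernel.

Since $L^\dagger=-L$, the Fredholm alternative says that $LW=F$ has a solution with twist $\lambda$ exactly when $\oint wF\,\dd z=0$ for all $w\in\ker L$ with twist $\lambda^{-1}$. By \eqref{eq:omega} these integrals are the shift charges. If $W$ exists, then $\phi-\cD W=\bar\cD\bar W$, and $\bar W$ has the right twist because Identity~\ref{id:2} gives it by a local formula. This gives the image.

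The M\"obius coordinates return around the circle changed by holonomies $\gamma,\bar\gamma\in\mathrm{PSL}(2,\mathbb R)$. Identifying $\cS$ with $\ker L$ or $\ker\bar L$ shows that $\mu$ is conjugate to both $\Pi(\gamma)$ and $\Pi(\bar\gamma)$. Its spectrum is therefore invariant under inversion, and the first part follows.

For the second part, use \eqref{eq:omega} and $(\cL^{-k}_\xi)^\dagger=-\cL^{k+1}_\xi$. The variation of $\omega$ is proportional to $\oint W_1(L\cL^{-k}_\xi-\cL^{k+1}_\xi L)W_2\,\dd z$, plus the barred term. So $\omega$ is preserved exactly when \eqref{eq:inter} and its barred version hold. The local flow of $\xi$ then preserves $L$, and is M\"obius by the proof of Proposition~\ref{prop:moduli}. A M\"obius vector field is periodic when it is fixed by $\gamma$. Such fields form a space of dimension three if $\gamma=1$, and one otherwise. Finally $\Pi$ is faithful, so the conditions $\gamma=1$, $\mu=1$ and $\bar\gamma=1$ are equivalent.
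\end{proof}

This settles the cases proposed in \cite{Lind}. On global $\mathrm{dS}_2$ we have $\mu=1$. Every twist $\lambda\neq1$ then makes the scalar exactly equivalent to a conformal Killing tensor, with all six generators. On a general locally de Sitter cylinder the eigenvalues of $\mu$ are $s^j$ with $|j|\leq k$, where $s$ is the ratio of the eigenvalues of $\gamma$. In particular, periodic fields always have at least one shift charge to constrain.

Now take $\phi$ real and periodic, with vanishing shift charges. The Hamiltonian of the linear symplectic map \eqref{eq:delta} is $\frac12\omega(\delta\phi,\phi)$. By \eqref{eq:omega} and one integration by parts,
\begin{equation}\label{eq:T}
\tfrac12\omega(\delta\phi,\phi)=-\oint\xi\,T\,\dd z+\oint\bar\xi\,\bar T\,\dd\zb,\qquad
T=(-1)^k\big[(k+1)F\pp W+kW\pp F\big].
\end{equation}
Here $T$ is a holomorphic quadratic differential, so $T$ and $\bar T$ form a conserved traceless tensor. This is the stress tensor of \cite{Lind}, and it generates the symmetry on every conformal background.

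The symmetry also holds off shell. Take an arbitrary path in phase space with vanishing shift charges. Let $\Phi_t=\cD W_t+\bar\cD\bar W_t$ be the solution whose Cauchy data at time $t$ agree with the path. Up to a total derivative, the phase-space Lagrangian is $\frac12\omega(\pp_t\Phi_t,\Phi_t)$, where $\pp_t$ acts on the label. The action is therefore
\begin{equation}\label{eq:off}
S=(-1)^k\int\dd t\,\Big(\oint W_tL\,\pp_tW_t\,\dd z-\oint\bar W_t\bar L\,\pp_t\bar W_t\,\dd\zb\Big).
\end{equation}
By \eqref{eq:inter}, it is invariant under $\delta W_t=\cL^{-k}_\xi W_t$ and the barred transformation, for arbitrary paths. The use of higher-order chiral actions for this purpose in $\mathrm{dS}_2$ is due to \cite{CHSY}.

There are cylinders with no isometry on which all six charges exist. Use $\tan(z/2)$ and $\tan(\zb/2)$ as the M\"obius coordinates in \eqref{eq:tau}. In the angular coordinates $\tau$ is then a trigonometric polynomial, equal to $(2\cos t)^{2k}/(2k)!$ for $M=1$. Fix $t_0<\pi/2$. For $M$ close enough to $1$, the $\tau_j$ with $j\leq k$ remain positive for $|t|\leq t_0$. On this slab
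\begin{equation}
L=\pp\prod_{j=1}^k(\pp^2+j^2),\qquad \mu=1,
\end{equation}
independently of $M$. The reduced phase space, the current algebra \eqref{eq:comm} and the charges \eqref{eq:T} coincide with those of $\mathrm{dS}_2$. The Fock representation of \cite{CLP,Lind}, with its conformally invariant vacuum, therefore applies unchanged.

\subsection{The sphere}

In Euclidean signature we define correlators, as on the round sphere, by the Green's function $G$ of $-\Delta+m^2$ on the orthogonal complement of its kernel. Here the existence of the currents already implies conformal invariance.

\begin{theorem}\label{thm:sphere}
The smooth backgrounds of level $k$ on $S^2$, with $u_0,\dots,u_{k-1}$ nowhere zero, are exactly the $U_M$ with $M$ Hermitian and positive definite. On each of them the currents have the correlators \eqref{eq:FF} at separated points. For $m^2=-2$, the metric is induced by a linearly full minimal immersion into the unit sphere $S^{2k}$, of area $2\pi k(k+1)$.
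\end{theorem}

\begin{proof}
The sphere has no nonzero holomorphic differentials of positive degree. Both $L$ and $\pp^{2k+1}$ are globally defined operators from weight $-k$ to weight $k+1$, the second by Bol's lemma. If they differed, the leading coefficient of the difference would be such a differential. So \eqref{eq:Bol} holds, and $U=U_M$ by Theorem~\ref{thm:main}.

Integrating \eqref{eq:kappa}, with $\int R=8\pi$ and $\kappa_k=0$, gives
\begin{equation}\label{eq:area}
\int_{S^2}\kappa_j=4\pi\big[j(j+1)-k(k+1)\big].
\end{equation}
Hence $u_j>0$ for $j<k$, and the form $Q$ of \eqref{eq:Q} is positive definite on real shift modes. Let $X^A=\cD w^A$ be a real orthonormal basis. By \eqref{eq:tauQ}, $\tau=\sum_A|w^A(z)|^2$, so $M$ is positive definite. Conversely, if $M$ is positive definite, the $\tau_j$ are Gram determinants and are positive. This remains true in the chart $-1/z$, so the $u_j$ with $j<k$ are smooth and positive on the whole sphere.

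By \eqref{eq:Qinv}, the basis satisfies $\sum(X^A)^2=1$, $\sum(\pp X^A)^2=0$ and $\sum\pp X^A\pb X^A=U$. For $m^2=-2$ it is thus an isometric immersion into $S^{2k}$ with $\Delta X=-2X$, which is minimal. Its area follows from \eqref{eq:area} with $j=0$.

We turn to the correlators. Every global solution has $F=\bar F=0$, since these are global differentials. The Green's function satisfies $-4EG=\delta^2(x-x')$ up to a term whose dependence on $x'$ is a global solution. That term drops out when we form a current at $x'$. Identity~\ref{id:1} then gives
\begin{equation}
\pb\langle F(x)F(x')\rangle=-\tfrac14\cA(\cA\pp)^\dagger\delta^2(x-x')=\tfrac14(-1)^kL\,\delta^2(x-x').
\end{equation}
Since $\pb(1/\pi z)=\delta^2$, one solution is $\frac{(-1)^k}{4\pi}\pp^{2k+1}(z-z')^{-1}$, which is \eqref{eq:FF}. It is regular at infinity as a differential of degree $k+1$, and so it is the only solution. The same argument gives $\langle\bar F\bar F\rangle$.

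For the mixed correlator we find in the same way
\begin{equation}
\pb\langle F(x)\bar F(x')\rangle=\tfrac14(-1)^k\cA\pb\bar\cD\,\delta^2(x-x').
\end{equation}
By Identity~\ref{id:2}, $\cA\pp\bar\cD$ annihilates all anti-holomorphic functions. Hence $\cA\pp\bar\cD=\mathcal C\pp$ for some differential operator $\mathcal C$. Identity~\ref{id:1} gives $\cA\pb\bar\cD\pp=\cA E\bar\cD=\pb\,\mathcal C\pp$, and so $\cA\pb\bar\cD=\pb\,\mathcal C$. By uniqueness, $\langle F\bar F\rangle=\frac14(-1)^k\mathcal C\delta^2$, which is a contact term.
\end{proof}

Higher correlators follow from Wick's theorem. The value $2\pi k(k+1)$ is the least area of a linearly full minimal two-sphere in $S^{2k}$ \cite{Calabi}, and the immersions attaining it were classified in \cite{Barbosa}. Their shapes vary, but the current correlators at separated points do not.

\section{Concluding remarks}\label{sec:end}

The hidden conformal symmetry of the discrete series scalars is a property of the two operators $L$ and $\bar L$. The geometry contains a further datum, the matrix $M$ that identifies their kernels. Isometries are the conformal transformations that preserve this identification. For $k=1$ and constant mass there are always three of them. For $k\geq2$ there are generically none, while the conformal symmetry is unaffected.

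The classification has some limits. It concerns operators linear in $\phi$, and in Lorentzian signature it is local. The metrics \eqref{eq:UM} can degenerate where a determinant $\tau_j$ vanishes, and we make no claim about geodesic completeness. We have not studied boundary conditions for the deformations of $\mathrm{AdS}_2$, or spheres on which some $u_j$ has zeros.

Two extensions seem natural. One is to the fermions of \cite{CL}, where we would expect operators of even order and the symplectic group. The other is to partition functions, which may depend on $M$ even though the current correlators do not.

\appendix

\section{Proof of the identities}\label{app:id}

\begin{proof}[Proof of Identity~\ref{id:1}]
Summing \eqref{eq:Laplace} and using $u_{-1}=u_0$ gives $\pb a_j=u_j-u_{j-1}$. Also $(\pp-a_j)u_{j-1}=u_{j-1}(\pp-a_{j-1})$ as operators. For $j\geq1$ it follows that
\[
\pb\phi_{j+1}+u_j\phi_j=(\pp-a_j)\pb\phi_j+u_{j-1}\phi_j=(\pp-a_j)\big(\pb\phi_j+u_{j-1}\phi_{j-1}\big).
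\]
For $j=0$ the left side is $E\phi$. Taking $j=k$ gives $\pb\cA\pp=\cA E$, and the transpose of this is $E\cD=\pp\cD\pb$. Together they give $\pb L=\cA E\cD=L\pb$.
\end{proof}

The same computation shows that on shell, whenever the terms are defined,
\begin{equation}\label{eq:ladder}
\pb\phi_{j+1}=-u_j\phi_j,\qquad \pp\bar\phi_{j+1}=-u_j\bar\phi_j .
\end{equation}

\begin{proof}[Proof of Identity~\ref{id:2}]
By Identity~\ref{id:1}, $\chi=\cD W$ is a solution, and $F=LW$ by definition. Set $\psi_k=W$ and $\psi_{j-1}=(\pp+a_j)\psi_j$, so that $\psi_0=\chi$. We claim that $\pb\psi_j=-u_j\psi_{j+1}$. For $j=k$ both sides vanish. If the claim holds for $j$, then
\[
\pb\psi_{j-1}=(u_j-u_{j-1})\psi_j-(\pp+a_j)(u_j\psi_{j+1})=-u_{j-1}\psi_j .
\]
Since $\bar\chi_{j+1}=\rho_j\pb(\bar\chi_j/\rho_j)$, induction gives
\begin{equation}\label{eq:psi}
\psi_j=(-1)^j\bar\chi_j/\rho_j\quad(0\leq j\leq k),\qquad \bar\chi_{k+1}=0 .
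\end{equation}
Conversely, given a solution with $\bar\chi_{k+1}=0$, define $\psi_j$ by \eqref{eq:psi}. Then $\pb\psi_k=0$, and \eqref{eq:ladder} gives $\psi_{j-1}=(\pp+a_j)\psi_j$. Hence $\chi=\cD\psi_k$.
\end{proof}

\begin{proof}[Proof of Identity~\ref{id:3}]
By \eqref{eq:ladder},
\[
\pp\frac{\bar\chi_j\phi_j}{\rho_j}=\frac{\bar\chi_j\phi_{j+1}}{\rho_j}-\frac{\bar\chi_{j-1}\phi_j}{\rho_{j-1}},\qquad
\pb\frac{\bar\chi_j\phi_j}{\rho_j}=\frac{\bar\chi_{j+1}\phi_j}{\rho_j}-\frac{\bar\chi_j\phi_{j-1}}{\rho_{j-1}} .
\]
The sums over $1\leq j\leq k$ telescope to $(-1)^kWF-\chi\pp\phi$ and $-\phi\pb\chi$ respectively.
\end{proof}

\section{From the Ward identities to chiral currents}\label{app:Ward}

In this appendix we prove Theorem~\ref{thm:prim}. Removing mixed derivatives with the equation of motion, we write
\[
\cO=p_0\phi+\sum_{i=1}^np_i\pp^i\phi+\sum_{i=1}^{\bar n}\bar p_i\pb^i\phi ,
\]
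with $p_n\not\equiv0$ if $n\geq1$ and $\bar p_{\bar n}\not\equiv0$ if $\bar n\geq1$. This form is unique, because data on two intersecting null lines can be chosen freely. The commutator of the field is
\begin{equation}
[\phi(x),\phi(x')]=\tfrac{\ii}{4}\big(\operatorname{sgn}(z-z')-\operatorname{sgn}(\zb-\zb')\big)\mathcal R(x,x').
\end{equation}
Here $\mathcal R$ is the Riemann function of $E$, which is smooth and equals $1$ when $z=z'$ or $\zb=\zb'$.

\paragraph{The possible weights.}
In this step we assume only the Ward identities for translations and dilatations, $\xi=1,z$ and $\bar\xi=1,\zb$. For $C=[\cO(x),\cO(x')]$ they are equivalent to
\begin{equation}\label{eq:TD}
(\pp+\pp')C=0,\qquad \big((z-z')\pp+2h\big)C=0,
\end{equation}
and the barred equations.

Suppose $n\geq1$. For $\zb\neq\zb'$, the most singular term of $C$ across $z=z'$ is
\[
\tfrac{\ii}{2}(-1)^n\,p_n(z,\zb)\,p_n(z,\zb')\,\delta^{(2n-1)}(z-z').
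\]
The two translation identities force its coefficient to depend only on $\zb-\zb'$. Letting $\zb'\to\zb$ shows that $p_n$ is a nonzero constant. The two dilatation identities then give $h=n$ and $\bar h=0$.

In the same way, $\bar n\geq1$ implies $(h,\bar h)=(0,\bar n)$. If $n=\bar n=0$, the argument applied to the jump $p_0(z,\zb)p_0(z,\zb')$ gives $(h,\bar h)=(0,0)$. So an operator that is nonzero on shell cannot have both weights nonzero.

\paragraph{Chirality.}
A primary therefore has, say, weights $(n,0)$ with $n\geq1$ and $\bar n=0$. Differentiating \eqref{eq:TD} and its barred version with $\pb\pb'$ shows that $\pb\cO$ obeys the same identities with weights $(n,1)$. By the previous step, $\pb\cO=0$ on shell.

\paragraph{The level is finite.}
The coefficient of $\pb\phi$ in $\pb\cO$ is $p_0$, so $p_0=0$. Suppose that none of $u_0,\dots,u_{n-1}$ vanishes identically. Then we can write $\cO=\sum_{j=1}^nb_j\phi_j$, and \eqref{eq:ladder} gives
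\[
0=\sum_{j=1}^n\big[(\pb b_j)\phi_j-u_{j-1}b_j\phi_{j-1}\big].
\]
The coefficients of $\phi_0,\dots,\phi_{n-1}$ give $b_1=\dots=b_n=0$ in turn, a contradiction. So the background has a level $k<n$.

Now write $\cO=\sum_{j=1}^kb_j\phi_j+BF$, with $B$ a differential operator in $z$. The same recursion gives $b_1=\dots=b_k=0$. The remaining condition says that $B$ has holomorphic coefficients.

\paragraph{The condition on $B$.}
By \eqref{eq:comm}, $C$ is proportional to $K\delta(z-z')$, where $K=BLB^\dagger$ has order $2n-1$. The barred Ward identities hold trivially. The unbarred ones read $K\cL^{1-n}_\xi=\cL^n_\xi K$. For $\xi=1$ this says that $K$ has constant coefficients. For $\xi=z$ it then says that $K=c\,\pp^{2n-1}$. This operator also satisfies the identity for $\xi=z^2$, since both sides send $z^p$ to $c\,(p+1)p\cdots(p-2n+2)\,z^{p-2n+2}$. This last check is Bol's lemma, and it completes the proof. \qed

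\section{The determinant formula}\label{app:det}

In this appendix we prove Theorem~\ref{thm:main}.

\paragraph{A relation between the determinants.}
Let $M^TJM=J$. We first show that
\begin{equation}\label{eq:sym}
\tau_{k+1}=(\det M)\,\tau_k .
\end{equation}
For fixed $\zb$, the functions $\pb^b\tau$ with $0\leq b\leq2k$ are a basis of the polynomials in $z$ of degree at most $2k$. Each $\tau_j$ with $j\leq2k+1$ is a Wronskian of some of them, so it does not vanish identically.

Write $\langle v,v'\rangle=v^TJv'$ and $f(\zb)=JMe(\zb)$, so that $\tau=\langle e,f\rangle$. By \eqref{eq:ee}, the span $N$ of $e,\dots,\pp^{k-1}e$ is null and orthogonal to $\pp^ke$, and $\langle\pp^ke,\pp^ke\rangle=1$. Since $JM$ preserves $J$, the same holds for $f$ and the corresponding span $\bar N$.

Where $\tau_k\neq0$, the spaces $N$ and $\bar N$ are dually paired, so $(N+\bar N)^\perp$ is a line. This line contains a vector $Y\in\pp^ke+N$ and a vector $\bar Y\in\pb^kf+\bar N$, both of norm one. Row and column operations give $\tau_{k+1}/\tau_k=\langle Y,\bar Y\rangle=\pm1$.

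The variety $\mathrm{SO}(J,\mathbb C)\times\mathbb C^2$ is irreducible, so the sign is constant on it. At $M=1$ and $z=\zb=0$ we have $\tau_j=\prod_{a<j}a!/(2k-a)!$, so the sign is $+$. Replacing $M$ by $-M$ reverses both the sign and $\det M$. This proves \eqref{eq:sym}.

\paragraph{Sufficiency.}
Let $\det M=1$. Jacobi's determinant identity gives
\[
\pp\pb\log\tau_j=\frac{\tau_{j-1}\tau_{j+1}}{\tau_j^2},\qquad j\geq1 .
\]
It follows that the functions $u_j=\pp\pb\log\tau_{k-j}$ obey the recursion in \eqref{eq:Laplace} for $0\leq j<k$. By \eqref{eq:sym} they start with $u_{-1}=u_0=U_M$. They are nonzero for $j<k$, and $u_k=0$. So $U_M$ has level $k$.

Their product telescopes to $\rho_k=1/\tau$, which proves \eqref{eq:uj} and the uniqueness of $M$. In particular $(\pp+a_k)\tau=0$, so $L\tau=0$. Since $L$ commutes with $\pb$, it annihilates every $\pb^b\tau$, and hence all polynomials of degree at most $2k$. Being monic, it equals $\pp^{2k+1}$. The same argument gives $\bar L=\pb^{2k+1}$.

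\paragraph{Necessity.}
Suppose that the level is $k$ and \eqref{eq:Bol} holds. For a solution $X$ define
\begin{equation}\label{eq:Q}
Q(X)=X^2+2\sum_{j=1}^k\frac{X_j\bar X_j}{\rho_j}.
\end{equation}
For $X=\cD w$, with $w$ any holomorphic function, Identity~\ref{id:3} gives $\dd Q=2(-1)^kw\,\pp^{2k+1}w\,\dd z$. Therefore
\begin{equation}\label{eq:conc}
Q(\cD w)=(-1)^k\sum_{i=0}^{2k}(-1)^i\,\pp^iw\;\pp^{2k-i}w .
\end{equation}
Indeed, the two sides differ by a constant, and both are quadratic in the $2k$-jet of $w$. That jet can be prescribed at one point and set to zero at another, so the constant vanishes.

A shift mode can be written in two ways, $X=\cD w=\bar\cD\bar w$, with $w=\sum c_ae_a(z)$ and $\bar w=\sum\bar c_ae_a(\zb)$. By \eqref{eq:conc}, $Q(X)=c^TJc$. Since \eqref{eq:Q} is symmetric in $z$ and $\zb$, we also have $Q(X)=\bar c^{\,T}J\bar c$. Hence $\bar c=gc$ for a matrix $g$ preserving $J$.

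Regard $w(z)$ and $\bar w(\zb)$ as linear functionals on $\cS$, and pair them with the inverse form:
\begin{equation}\label{eq:tauQ}
\tau\equiv Q^{-1}\big(w(z),\bar w(\zb)\big)=e(z)^TMe(\zb),\qquad M=Jg^T .
\end{equation}
This matrix satisfies $M^TJM=J$. It is real in Lorentzian signature. In Euclidean signature $\bar w$ is the complex conjugate of $w$ for real $X$, so $\tau$ is real and $M$ is Hermitian.

We can also evaluate $Q^{-1}$ in the coordinates $X,X_j,\bar X_j$ at a point. By \eqref{eq:Q}, its only nonzero entries are
\begin{equation}\label{eq:Qinv}
Q^{-1}(X,X)=1,\qquad Q^{-1}(X_j,\bar X_j)=\rho_j .
\end{equation}
The functionals $\psi_j=(-1)^j\bar X_j/\rho_j$ and $\bar\psi_j=(-1)^jX_j/\rho_j$ therefore satisfy $Q^{-1}(\psi_i,\bar\psi_j)=\delta_{ij}/\rho_j$ for $0\leq i,j\leq k$. By the proof of Identity~\ref{id:2}, $\pp^aw$ equals $\psi_{k-a}$ plus a combination of $\psi_{k-a+1},\dots,\psi_k$, and similarly for $\pb^b\bar w$. Taking determinants gives
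\[
\tau_j=\prod_{a=0}^{j-1}\frac1{\rho_{k-a}},\qquad j\leq k+1 .
\]
Thus $U=\rho_1=\tau_{k-1}/\tau_k$. Also $\tau_{k+1}=\tau_k$, so $\det M=1$ by \eqref{eq:sym}. \qed

\begin{thebibliography}{99}
\bibitem{BHJR} J.~Bonifacio, K.~Hinterbichler, A.~Joyce and R.~A.~Rosen, \emph{Shift symmetries in (anti) de Sitter space}, JHEP \textbf{02} (2019) 178, arXiv:1812.08167.
\bibitem{FHS} K.~Farnsworth, K.~Hinterbichler and S.~Saha, \emph{Hidden conformal symmetry of the discrete series scalars in $\mathrm{dS}_2$}, arXiv:2410.19041.
\bibitem{CLP} C.~Y.-R.~Chen, L.~W.~Lindwasser and M.~Porrati, \emph{Holomorphic structure of massive scalar fields in $\mathrm{(A)dS}_2$}, arXiv:2601.20947.
\bibitem{Lind} L.~W.~Lindwasser, \emph{Revealing the conformal symmetry of the discrete series scalars in $\mathrm{dS}_2$}, arXiv:2607.21514.
\bibitem{CHSY} C.~Y.-R.~Chen, K.~Hinterbichler, S.~Saha and T.~Yan, \emph{Discreetly conformal: higher-order chiral scalars and the discrete series}, arXiv:2611.08581.
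\bibitem{CL} C.~Y.-R.~Chen and L.~W.~Lindwasser, \emph{Holomorphic fermions in $\mathrm{AdS}_2$}, arXiv:2610.37762.
\bibitem{Moutard} Th.~Moutard, \emph{Sur la construction des \'equations de la forme $\frac1z\frac{\pp^2z}{\pp x\pp y}=\lambda(x,y)$ qui admettent une int\'egrale g\'en\'erale explicite}, J. \'Ecole Polytechnique \textbf{45} (1878) 1.
\bibitem{Darboux} G.~Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, Vol.~II, Gauthier-Villars (1889), Livre IV.
\bibitem{KN} W.~Kundt and E.~T.~Newman, \emph{Hyperbolic differential equations in two dimensions}, J. Math. Phys. \textbf{9} (1968) 2193.
\bibitem{LS} A.~N.~Leznov and M.~V.~Saveliev, \emph{Group-Theoretical Methods for Integration of Nonlinear Dynamical Systems}, Birkh\"auser (1992).
\bibitem{Nie} Z.~Nie, \emph{Classification of solutions to Toda systems of types $C$ and $B$ with singular sources}, arXiv:1508.06188.
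\bibitem{DS} V.~G.~Drinfeld and V.~V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Sov. Math. \textbf{30} (1985) 1975.
\bibitem{Calabi} E.~Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Diff. Geom. \textbf{1} (1967) 111.
\bibitem{Barbosa} J.~L.~M.~Barbosa, \emph{On minimal immersions of $S^2$ into $S^{2m}$}, Trans. Amer. Math. Soc. \textbf{210} (1975) 75.
\bibitem{Bol} G.~Bol, \emph{Invarianten linearer Differentialgleichungen}, Abh. Math. Sem. Univ. Hamburg \textbf{16} (1949) 1.
\bibitem{HSS} A.~Higuchi, L.~Schmieding and D.~Serrano Blanco, \emph{Automorphic scalar fields in two-dimensional de Sitter space}, Class. Quantum Grav. \textbf{40} (2023).
\end{thebibliography}

\end{document}
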